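# Moments and Normal Extensions on Real Algebraic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real algebraic set is of type A if every positive linear functional on its coordinate ring comes from a measure. It is of type B if all commuting symmetric operators satisfying its equations extend to strongly commuting self-adjoint operators. Type B implies type A. We prove the converse for every real algebraic curve, with no assumption of smoothness, irreducibility or compactness, and we identify the curves of type B by a geometric condition. In particular the two types agree for every polynomial $p(z,\bar z)$. This determines all relations $p(N,N^*)=0$ that force a formally normal operator with invariant domain to be subnormal. The equivalence also holds in any dimension when the bounded polynomials cut the set into fibres of dimension at most one.

## 1. Introduction

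A symmetric operator always has a self-adjoint extension in a larger Hilbert space. Applied to a cyclic operator, this fact solves the Hamburger moment problem. With two variables both statements fail: some positive functionals on $\mathbb R[x,y]$ have no representing measure [1, 13], and the associated commuting symmetric operators have no strongly commuting self-adjoint extensions.

A polynomial relation between the variables can restore them. Stochel [17] and Stochel and Szafraniec [18, 19] studied the polynomials for which this happens, those of *type A* for the moment problem and of *type B* for the extension problem. Type A concerns operators with a cyclic vector, so type B implies type A. The questions treated here are whether the converse holds, and which polynomials are of type B. An analogous pair of properties for semigroups is studied in [2].

The scalar side is well understood. Compact sets are of type A [15]. Schmüdgen's fibre theorem [16], reproved in [7], reduces the general case to the fibres of bounded polynomials. Sums of squares and the moment problem on irreducible curves are analysed in [10, 11]. Plaumann [8] treats reducible curves, and his paper is the closest to ours.

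The operator side involves matrix polynomials [9]. Cimprič [4] asked whether scalar positivity certificates always yield matrix ones. Zalar [20] showed that they do not, already for unbounded semialgebraic subsets of the line. Exact matrix certificates have recently been obtained on compact smooth surfaces [6]. To our knowledge, the equality of the two types on non-compact algebraic curves was known only for particular families.

We prove it for all algebraic curves.

**Theorem 1.1.** *Let $V\subset\mathbb R^n$ be an algebraic set of dimension at most one. Let $V^\infty$ be the union of its one-dimensional irreducible components whose points at infinity are all real. The following are equivalent:*

1. *$V$ is of type A;*
2. *$V$ is of type B;*
3. *$V^\infty$ is a rational forest (Definition 4.3).*

The scalar part, the equivalence of (1) and (3), follows from [8, 10, 16]. The new assertion is that these conditions imply (2).

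Section 2 replaces the equations by their real radical and expresses type B as a positivity property. In Section 3 we adapt the fibre theorem to matrix functionals. This leaves the sets with no non-constant bounded polynomial, which are handled in Section 4 by factoring matrices on each component and gluing the factors. The theorem and its consequences are proved in Section 5, and Section 6 contains examples.

## 2. Varieties and modules

### 2.1 Symmetric modules

Let $\mathbb R[\mathbf x]=\mathbb R[x_1,\dots,x_n]$. For an algebraic set $V\subset\mathbb R^n$, we denote by $\mathcal I(V)$ its vanishing ideal. We put $\mathbb R[V]=\mathbb R[\mathbf x]/\mathcal I(V)$ and $\mathbb C[V]=\mathbb R[V]\otimes\mathbb C$.

A *symmetric module* is a complex inner product space $\mathcal D$ with commuting symmetric linear maps $X_1,\dots,X_n:\mathcal D\to\mathcal D$. We write $p\xi$ for $p(X_1,\dots,X_n)\xi$. The module is *over $V$* if $\mathcal I(V)\mathcal D=0$. It is *subnormal* if there are a Hilbert space containing $\mathcal D$ and a spectral measure $E$ on $\mathbb R^n$, acting on that space, such that $X_i\subset\int x_i\,dE$ for all $i$.

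The next lemma is a standard consequence of the real Nullstellensatz.

**Lemma 2.1.** *A symmetric module annihilated by an ideal $I\subset\mathbb R[\mathbf x]$ is a module over the real zero set of $I$.*

*Proof.* Let $p$ vanish on the real zeros of $I$. By the real Nullstellensatz [3, Ch. 4], we have $p^{2m}+\sum_j s_j^2\in I$ for some $m\geq1$ and some polynomials $s_j$. After multiplying by an even power of $p$, we may assume that $m$ is a power of $2$. Then $\|p^m\xi\|^2+\sum_j\|s_j\xi\|^2=0$ for every $\xi$, so $p^m\mathcal D=0$. The identity $\|p^r\xi\|^2=\langle p^{2r}\xi,\xi\rangle$ lets us halve the exponent until we reach $p\mathcal D=0$. ∎

### 2.2 Positive functionals

A linear functional $\Lambda$ on $M_k(\mathbb C[\mathbf x])$ is *positive* if $\Lambda(G^*G)\ge0$ for all $G$. A symmetric module and a vector $\xi\in\mathcal D^k$ define the positive functional

$$\Lambda(F)=\langle F\xi,\xi\rangle=\sum_{i,j}\langle F_{ij}\xi_j,\xi_i\rangle. \tag{2.1}$$

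Every positive functional has this form. Indeed, give the row vectors in $\mathbb C[\mathbf x]^k$ the semidefinite product $\langle u,v\rangle=\Lambda(v^*u)$. Multiplication by $x_i$ is symmetric, so it preserves the null space by the Cauchy–Schwarz inequality. Let $\mathcal D$ be the quotient by the null space, and let $\xi_j$ be the class of the $j$-th basis vector. Then (2.1) holds. Moreover, if $\Lambda$ vanishes on the matrices with entries in an ideal $I$, then $I\mathcal D=0$.

**Definition 2.2.** An algebraic set $V$ is of *type A* if every linear functional on $\mathbb R[V]$ that is nonnegative on squares is integration against a positive measure on $V$. It is of *type B* if every symmetric module over $V$ is subnormal.

By Lemma 2.1 and the construction above, nothing changes if $\mathcal I(V)$ is replaced in these definitions by any ideal with real zero set $V$.

Type A passes to algebraic subsets $W\subset V$. Indeed, a measure on $V$ representing a functional that vanishes on $\mathcal I(W)$ integrates $p^2$ to zero for each $p\in\mathcal I(W)$, so it is supported on $W$.

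### 2.3 Matrix positivity

We use the following extension theorem of Powers [9]; see also [14, §11.2].

**Theorem 2.3.** *A symmetric module $\mathcal D$ is subnormal if and only if $\langle F\xi,\xi\rangle\ge0$ for every $k$, every $\xi\in\mathcal D^k$, and every Hermitian $F\in M_k(\mathbb C[\mathbf x])$ that is positive semidefinite at all points of $\mathbb R^n$.*

We abbreviate positive semidefinite to *psd*. We say that $V$ has *property (P)* if $\langle F\xi,\xi\rangle\ge0$ for every symmetric module $\mathcal D$ over $V$, every $k$, every $\xi\in\mathcal D^k$ and every Hermitian $F\in M_k(\mathbb C[\mathbf x])$ that is psd on $V$.

The empty set has property (P), since its only module is zero. So does a point, since the $X_i$ then act as scalars.

**Proposition 2.4.** *Property (P) implies type B, and type B implies type A.*

*Proof.* The first implication follows from Theorem 2.3.

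For the second, write a positive functional on $\mathbb R[V]$ as $L(p)=\langle p\xi,\xi\rangle$ in a module $\mathcal D$ over $V$. Let $E$ be a spectral measure extending this module. Since $\mathcal D$ is invariant, $p\xi=(\int p\,dE)\xi$ for every polynomial $p$. Hence $\langle E(\cdot)\xi,\xi\rangle$ represents $L$. This measure is supported on $V$, because $L(p^2)=0$ for $p\in\mathcal I(V)$. ∎

## 3. Bounded polynomials

In this section $V$ has arbitrary dimension. The arguments adapt those of Schmüdgen [15, 16] and Netzer [7] to matrix functionals.

### 3.1 Bounded operators

**Lemma 3.1.** *Let $b\in\mathbb R[V]$ satisfy $|b|<c$ on $V$, where $c>0$. Then $\|b\xi\|\le c\|\xi\|$ in every symmetric module over $V$.*

*Proof.* Assume $\|\xi\|=1$ and put $L(p)=\langle p\xi,\xi\rangle$. The Positivstellensatz [3, Ch. 4] gives sums of squares $s,t\in\mathbb R[V]$ with $s(c^2-b^2)=1+t$. Multiplying by $b^{2j}$ and applying $L$, we get

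$$L(b^{2j})+L(sb^{2j+2})\le c^2L(sb^{2j}).$$

All three values of $L$ are nonnegative. By induction $L(sb^{2j})\le c^{2j}L(s)$, and therefore $L(b^{2j})\le c^{2j+2}L(s)$.

When $j$ is a power of $2$, repeated use of the Cauchy–Schwarz inequality gives $L(b^2)^j\le L(b^{2j})$. Taking $j$-th roots and letting $j\to\infty$ yields $L(b^2)\le c^2$. ∎

### 3.2 Fibres

**Proposition 3.2.** *Let $b\in\mathbb R[V]$ be bounded on $V$. If every fibre $V_\lambda=V\cap\{b=\lambda\}$, $\lambda\in\mathbb R$, has property (P), then so does $V$.*

*Proof.* Fix a module $\mathcal D$ over $V$ and $\xi\in\mathcal D^k$, and define $\Lambda$ by (2.1). By Lemma 3.1, the diagonal action of $b$ extends to a bounded self-adjoint operator on the completion of $\mathcal D^k$. Let $E_b$ be its spectral measure. For $F\in M_k(\mathbb C[V])$, define the compactly supported measures

$$\nu_F=\langle E_b(\cdot)F\xi,\xi\rangle,\qquad \nu=\langle E_b(\cdot)\xi,\xi\rangle .$$

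If $\nu(S)=0$ then $E_b(S)\xi=0$, so $\nu_F$ is absolutely continuous with respect to $\nu$.

The moments of $\nu_F$ are $\int\lambda^j\,d\nu_F=\Lambda(b^jF)$. Compactly supported complex measures are determined by their moments, and therefore

$$\nu_{G^*G}=\langle E_b(\cdot)G\xi,G\xi\rangle\ge0,\qquad d\nu_{bF}=\lambda\,d\nu_F. \tag{3.1}$$

Choose a basis $(F_j)$ of $M_k(\mathbb C[V])$; it is at most countable. For each $j$ choose a finite-valued Borel density $\varphi_j$ of $\nu_{F_j}$ with respect to $\nu$. Let $\Lambda_\lambda$ be the linear functional with $\Lambda_\lambda(F_j)=\varphi_j(\lambda)$. For every $F$, the function $\lambda\mapsto\Lambda_\lambda(F)$ is then a density of $\nu_F$. In particular

$$\Lambda(F)=\int\Lambda_\lambda(F)\,d\nu(\lambda). \tag{3.2}$$

By (3.1), the following countably many conditions hold outside a single $\nu$-null set:

- $\Lambda_\lambda((b-\lambda)F_j)=0$ for all $j$;
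- $\Lambda_\lambda(G^*G)\ge0$ for all $G$ whose coordinates in the basis lie in $\mathbb Q+i\mathbb Q$.

The second condition extends to all $G$ by continuity on finite-dimensional subspaces. Thus, for almost every $\lambda$, the functional $\Lambda_\lambda$ is positive and vanishes on the matrices with entries in $\mathcal I(V)+(b-\lambda)$. By Section 2.2 and Lemma 2.1, it comes from a symmetric module over $V_\lambda$.

If $F$ is psd on $V$, property (P) for the fibres gives $\Lambda_\lambda(F)\ge0$ almost everywhere. Then $\Lambda(F)\ge0$ by (3.2). ∎

### 3.3 Rigid sets

We call a nonempty algebraic set *rigid* if every polynomial that is bounded on it is constant on it.

**Corollary 3.3.** *If every rigid algebraic subset of $V$ has property (P), then so does $V$.*

*Proof.* Suppose that $V$ fails (P). By Noetherianity there is a minimal algebraic subset $W\subset V$ that fails (P). It is nonempty. If $W$ carried a non-constant bounded polynomial, its fibres would be proper algebraic subsets of $W$ and would have property (P). This contradicts Proposition 3.2. So $W$ is rigid, contrary to the hypothesis. ∎

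## 4. Rigid curves

### 4.1 Points at infinity

Let $C\subset\mathbb R^n$ be an irreducible algebraic set of dimension one, and let $\widetilde C$ be the nonsingular projective model of its function field. The *points at infinity* of $C$ are the complex points of $\widetilde C$ at which some coordinate has a pole. We say that $C$ is *real at infinity* if all these points are real.

The next two lemmas are known in substance [8, 10, 11]. We include proofs of the forms that we need.

**Lemma 4.1.** *A rigid algebraic set $W$ of dimension at most one is either a point or a finite union of irreducible curves that are real at infinity.*

*Proof.* Suppose that $W$ is not a point. Let $C$ be an irreducible component, and let $W'$ be the union of the others. If $C$ is a point, a polynomial equal to $1$ on $C$ and to $0$ on $W'$ contradicts rigidity. So $C$ is a curve.

Suppose that $C$ has a non-real point at infinity $P$. By Riemann–Roch there is a non-constant real rational function $u$ on $\widetilde C$ with poles only at $P$ and $\overline P$. It is bounded on the compact set $\widetilde C(\mathbb R)$, and it belongs to the normalization $B$ of $\mathbb R[C]$.

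Let $J$ be the image of $\mathcal I(W')$ in $\mathbb R[C]$, which is a nonzero ideal. Let $\mathfrak c$ be the conductor of $B$ into $\mathbb R[C]$. Then $\mathfrak cJ$ is a nonzero ideal of $B$ contained in $J$, and it has finite codimension in $B$. Hence $\phi(u)\in J$ for some non-constant $\phi\in\mathbb R[t]$.

We obtain a polynomial that vanishes on $W'$ and equals $\phi(u)$ on $C$. It is non-constant. It is bounded, because all but finitely many points of $C$ lift to $\widetilde C(\mathbb R)$. This contradicts rigidity. ∎

**Lemma 4.2.** *Let $W$ be a finite union of irreducible curves that are real at infinity. If $W$ is of type A, then every $f\in\mathbb R[W]$ that is nonnegative on $W$ is a sum of squares in $\mathbb R[W]$.*

*Proof.* Let $\Sigma$ be the cone of sums of squares, and let $U\subset\mathbb R[W]$ be a finite-dimensional subspace. At a real point of a nonsingular model, the leading terms of squares cannot cancel. So if $\sum h_i^2\in U$, the pole orders of the $h_i$ at the points at infinity are bounded in terms of $U$. All the $h_i$ therefore lie in a finite-dimensional space depending only on $U$. Let $e_1,\dots,e_r$ be a basis of this space.

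The linear map $Q\mapsto\sum Q_{ij}e_ie_j$ sends no nonzero real psd matrix to zero, because the $e_i$ are linearly independent real functions on $W$. The image of the psd cone is thus closed. This image is contained in $\Sigma$ and contains $\Sigma\cap U$, so $\Sigma\cap U$ is closed.

In a real vector space of countable dimension, a convex set with closed finite-dimensional sections is closed in the finest locally convex topology. If $f\notin\Sigma$, the Hahn–Banach theorem then gives a functional $L$ with $L(\Sigma)\ge0$ and $L(f)<0$. If also $f\ge0$ on $W$, no positive measure on $W$ represents $L$. ∎

### 4.2 Rational forests

Let $W=C_1\cup\dots\cup C_r$ be a union of distinct irreducible curves that are real at infinity. Its *incidence graph* has one vertex for each component and one vertex for each point lying on at least two components. Each such point is joined to the components that contain it.

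**Definition 4.3.** The set $W$ is a *rational forest* if:

1. the complexification of each $C_i$ is a nonsingular rational affine curve;
2. the complexifications of distinct components meet only at real points, and at each such point the tangent directions of the components through it are linearly independent;
3. the incidence graph has no cycle.

We count the empty set a rational forest. Any union of components of a rational forest is again a rational forest.

We need the following part of Plaumann's classification [8], which builds on Scheiderer's results for irreducible curves [11].

**Theorem 4.4.** *Let $W$ be a finite union of irreducible curves that are real at infinity. If every nonnegative element of $\mathbb R[W]$ is a sum of squares, then $W$ is a rational forest.*

In the terminology of [8], the components of $W$ admit no non-constant bounded polynomial. The conditions obtained there are that the components are nonsingular and rational, that the intersection points are real ordinary multiple points with independent tangents, and that the configuration has no loops.

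### 4.3 Factorization

**Proposition 4.5.** *Let $W$ be a nonempty rational forest, and let $F\in M_k(\mathbb C[W])$ be Hermitian and psd on $W$. Then $F=G^*G$ for some rectangular matrix $G$ over $\mathbb C[W]$. In particular, $W$ has property (P).*

*Proof.* We argue by induction on the number of components.

Suppose first that $W$ is irreducible. It is then the projective line with a nonempty finite set of real points removed. So $\mathbb R[W]\cong\mathbb R[t,1/d]$ for a nonzero polynomial $d$ with only real roots. For large $m$, the matrix $d^{2m}F$ is polynomial in $t$, and by continuity it is psd on all of $\mathbb R$. A Hermitian matrix polynomial in one variable that is psd on $\mathbb R$ factors as $H^*H$ with $H$ a polynomial matrix [5]. We take $G=d^{-m}H$.

Now suppose that $W$ is reducible. A finite forest has a vertex of degree at most one. The vertices corresponding to points have degree at least two, so this vertex is a component $C$. Thus $C$ meets the union $W'$ of the other components in at most one point. By induction,

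$$F|_C=G_1^*G_1,\qquad F|_{W'}=G_2^*G_2 .$$

After adding zero rows, we may assume that $G_1$ and $G_2$ have the same size.

Put $J=\mathcal I(C)+\mathcal I(W')$. A polynomial function on $C$ and one on $W'$ are restrictions of a common polynomial exactly when they agree modulo $J$.

*Case 1: $C\cap W'=\emptyset$.* By condition (2) the complexifications are also disjoint. So $J$ is the unit ideal, and $G_1$ and $G_2$ glue.

*Case 2: $C\cap W'=\{a\}$.* We claim that $J$ is the maximal ideal of $a$. By condition (2), the point $a$ is the only complex zero of $J$, so it is enough to check the claim in the completed local ring at $a$.

The components through $a$ are smooth and have independent tangents. Choose formal parametrizations $a+\gamma_1(t_1),\dots,a+\gamma_l(t_l)$ of these components, the first being $C$. Complete their tangent vectors to a basis by $v_{l+1},\dots,v_n$. Then

$$a+\sum_{i\le l}\gamma_i(t_i)+\sum_{i>l}t_iv_i$$

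defines formal coordinates in which the components are the first $l$ axes.

Completion commutes with finite intersections of ideals. Hence the completed ideal of $W'$ contains $t_1$, while that of $C$ is $(t_2,\dots,t_n)$. This proves the claim.

We have $G_1(a)^*G_1(a)=F(a)=G_2(a)^*G_2(a)$, so there is a constant unitary matrix $U$ with $UG_1(a)=G_2(a)$. By the claim, $UG_1$ and $G_2$ glue to a matrix $G$ over $\mathbb C[W]$, and $F=G^*G$.

Property (P) follows from $\langle F\xi,\xi\rangle=\|G\xi\|^2$. ∎

## 5. The classification

*Proof of Theorem 1.1.* By Proposition 2.4, (2) implies (1).

Assume (1). The algebraic subset $V^\infty$ is then of type A. By Lemma 4.2 and Theorem 4.4 it is a rational forest, which is (3).

Assume (3), and let $W\subset V$ be a rigid algebraic subset. By Lemma 4.1, either $W$ is a point, or it is a union of irreducible curves that are real at infinity. In the second case these curves are components of $V^\infty$, because $\dim V\le1$. So $W$ is a rational forest, and Proposition 4.5 applies. In both cases $W$ has property (P). By Corollary 3.3 so does $V$, and Proposition 2.4 gives (2). ∎

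We now state the result for a single operator. Let $N$ be a densely defined operator in a Hilbert space, whose domain $\mathcal D$ is contained in the domain of $N^*$ and is invariant under $N$ and $N^*$. It is *formally normal* if $\|N\xi\|=\|N^*\xi\|$ for all $\xi\in\mathcal D$.

**Corollary 5.1.** *For $p\in\mathbb C[z,\bar z]$, let $V=\{z\in\mathbb C: p(z,\bar z)=0\}$, regarded as a subset of $\mathbb R^2$. The following are equivalent:*

1. *every positive functional on $\mathbb C[z,\bar z]$ that vanishes on the multiples of $p$ has a representing measure;*
2. *every formally normal operator $N$ as above with $p(N,N^*)\mathcal D=0$ has a normal extension in a larger Hilbert space;*
3. *$p\neq0$ and $V^\infty$ is a rational forest.*

*Proof.* By polarization, formal normality means that $X_1=(N+N^*)/2$ and $X_2=(N-N^*)/(2i)$ commute on $\mathcal D$.

If $M$ is a normal extension of $N$ and $\xi\in\mathcal D$, then $N^*\xi$ is the orthogonal projection of $M^*\xi$ onto the original Hilbert space. The two vectors have the same norm, so they are equal. Hence $N$ has a normal extension exactly when the symmetric module $\mathcal D$ is subnormal.

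If $p$ annihilates a symmetric module, then so does its conjugate, and hence so do its real and imaginary parts. By Lemma 2.1, conditions (1) and (2) therefore say that $V$ is of type A and of type B, respectively.

For $p\ne0$ we have $\dim V\le1$, and Theorem 1.1 applies. For $p=0$, condition (1) fails by [1, 13], and so does (2) by Proposition 2.4. ∎

**Corollary 5.2.** *Let $V\subset\mathbb R^n$ be an algebraic set of any dimension. Let $b=(b_1,\dots,b_m)$ be a polynomial map that is bounded on $V$, and assume that its fibres $V_\lambda$ have dimension at most one. Then the following are equivalent:*

1. *$V$ is of type A;*
2. *$V$ is of type B;*
3. *$(V_\lambda)^\infty$ is a rational forest for every $\lambda\in\mathbb R^m$.*

*Proof.* Type B implies type A. Type A passes to the fibres, and so gives (3) by Theorem 1.1.

Assume (3). The map $b$ is constant on each rigid subset of $V$, so such a subset lies in a fibre. By the proof of Theorem 1.1, it has property (P). We conclude by Corollary 3.3 and Proposition 2.4. ∎

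## 6. Examples

### 6.1 Irreducible curves

The Fermat cubic $x^3+y^3=1$ has two non-real points at infinity, so $V^\infty$ is empty. It is of type B, although it is unbounded and has genus one. The cubic $y^2=x^3-x$ has a single point at infinity, which is real. Since it is not rational, it is of neither type.

The cuspidal cubic $y^2=x^3$ is singular and real at infinity, so it is of neither type. The cissoid $x(x^2+y^2)=y^2$ also has a cusp, but it has non-real points at infinity and is therefore of type B.

On the cissoid, the function $x$ is nonnegative but is not a sum of squares. Indeed, a sum of squares vanishing at the origin lies in $(x,y)^2$, and so does the equation of the curve. Thus type B can hold when exact factorization fails even for scalars.

### 6.2 Reducible curves

The curves $xy=0$, $y(x^2-1)=0$ and $xy(xy-1)=0$ are rational forests, hence of type B. The following three curves are of neither type:

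- $xy(x-y)=0$, since its tangents at the origin are dependent;
- $xy(1-x-y)=0$, since its incidence graph has a cycle;
- $y(y-x^2-1)=0$, since its components, although disjoint in $\mathbb R^2$, meet at $(\pm i,0)$.

### 6.3 A surface

Let $V\subset\mathbb R^4$ be defined by $u^2+v^2=1$ and $xy=u$. Each nonempty fibre of the bounded map $(u,v)$ is a hyperbola or a pair of crossing lines. By Corollary 5.2, the surface $V$ is of type B.

### 6.4 Limitations

We do not settle whether the two types agree for all algebraic sets of dimension at least two. By Corollary 3.3, it would be enough to prove property (P) for every rigid set of type A. Scheiderer's obstruction [12] shows that many rigid sets of higher dimension are not of type A, but it requires degree bounds for sums of squares.

Our results also concern equations only. When inequalities are allowed, the analogue of Proposition 4.5 fails on certain subsets of the line [20].
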